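# The sharp threshold for attaining the Griesmer bound with additive and linear codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurz proved that additive codes attain a Griesmer-type bound once the minimum distance is sufficiently large. We determine asymptotically how large it must be. For fixed $q$ and $h$, the largest distance at which $\mathbb F_q$-linear codes over $\mathbb F_{q^h}$ with $q^r$ words fail to attain the bound is $(1+o(1))\sqrt{2(q-1)r}\,q^{r-h}$. For additive quaternary codes of dimension $k\ge4$, the bound is attained for every $d\ge(2\sqrt k+43)4^{k-1}$, and the coefficient $2$ is best possible.

## 1. Introduction

Let $q$ be a prime power and $r>h\ge1$. Put $[i]=(q^i-1)/(q-1)$ and $b=[h]$. An *additive code* is an $\mathbb F_q$-subspace of $\mathbb F_{q^h}^n$. Let $n_{q,h}(r,d)$ be the least length of such a code with $q^r$ words and minimum distance at least $d$. Linear codes are the case $h=1$. Additive quaternary codes of dimension $k$ are the case $q=h=2$, $r=2k$.

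Concatenating with the $[b,h,q^{h-1}]_q$ simplex code and applying the Griesmer bound gives (see [1, 12])
$$
n_{q,h}(r,d)\ \ge\ g_{q,h}(r,d):=\Bigl\lceil \frac{g_q(r,q^{h-1}d)}{b}\Bigr\rceil,\qquad g_q(r,d'):=\sum_{i=0}^{r-1}\Bigl\lceil\frac{d'}{q^i}\Bigr\rceil. \tag{1}
$$
Let $D_{q,h}(r)$ be the largest $d$ for which (1) is strict, or $0$ if there is none.

### Previous results

Kurz [11] proved that $D_{2,2}(r)$ is finite. He also determined the optimal quaternary parameters for $k=3.5$ and $k=4$, following the solution for $k\le3$ in [3]. In [12] he proved that $D_{q,h}(r)$ is finite for all $q,h,r$. Both finiteness theorems are stated for sufficiently large $d$ and leave the growth of $D_{q,h}(r)$ undetermined.

For $h=1$, finiteness goes back to Solomon and Stiffler [14]. The construction of Belov, Logachev and Sandimirov [2] (see [10] for general $q$) yields $D_{q,1}(r)\le(\sqrt{2(q-1)r}+O_q(1))q^{r-1}$. Maruta [13] determined $D_{q,1}(r)$ when $q$ is large compared with $r$. For fixed $q$, I know of no earlier lower bound matching this construction, even for binary linear codes.

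### New results

**Theorem 1.** For fixed $q$ and $h$, as $r\to\infty$,
$$D_{q,h}(r)=(1+o(1))\sqrt{2(q-1)r}\;q^{r-h}.$$

The upper bound is explicit. Put
$$C_0=(b-1)\bigl(h+(h-1)(q-1)+(h-2)(q+1)b\bigr),\qquad C_1=C_0+(q-1)(6hb+h-1).$$

**Theorem 2.** Let $r\ge4h$. Equality holds in (1) whenever
$$\lceil d/q^{r-h}\rceil\ \ge\ \min\bigl\{\sqrt{2(q-1)r}+C_1,\ (q-1)(r-h)+C_0\bigr\}.$$
In particular, additive quaternary codes of dimension $k\ge4$ attain (1) for all $d\ge\min\{2\sqrt k+43,\,2k+4\}\cdot4^{k-1}$.

Below the threshold, the bound fails by an unbounded amount.

**Theorem 3.** Fix $q$, $h$ and real numbers $s,\gamma$ with $0<s<(q-1)\gamma$. Let $\sigma=\lceil s\sqrt r\rceil$, $c=\lceil\gamma\sqrt r\rceil$ and $d=(\sigma-1)q^{r-h}+q^{r-h-c}$. Then, as $r\to\infty$,
$$n_{q,h}(r,d)-g_{q,h}(r,d)\ \ge\ \frac1b\Bigl(\frac1{(q-1)\gamma}-\frac\gamma2-o(1)\Bigr)\sqrt r .$$

For any $0<s<\sqrt{2(q-1)}$ we can choose $\gamma$ with $s/(q-1)<\gamma<\sqrt{2/(q-1)}$, and then the right side tends to infinity. So Theorems 2 and 3 imply Theorem 1. To my knowledge, Theorem 2 is new for $h\ge2$, and Theorems 1 and 3 are new for every $h\ge1$. The constants $C_0,C_1$ are not optimized, and the $o(1)$ terms are not made explicit.

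### Results used

Besides standard facts on Fourier analysis and cumulants, we use the following.

**(E)** (Edmonds [5].) Let $y$ be a nonnegative function on a finite set of vectors, with $\sum_{x\in A}y(x)\le\operatorname{rank}A$ for every subset $A$. Then $y$ is a convex combination of indicator functions of linearly independent sets.

**(F)** Let $p$ be prime and $K\ge2$. Suppose that a nonempty set $S\subseteq\mathbb F_p^m$ has at least $|S|^3/K$ solutions of $s_1+s_2=s_3+s_4$. Then there is a subspace $H$ with $|H|\le|S|$, some coset of which contains at least $K^{-O_p(1)}|S|$ elements of $S$.

Statement (F) combines two theorems. The Balog–Szemerédi–Gowers theorem [15, §2.5] gives $S'\subseteq S$ with $|S'|\ge K^{-O(1)}|S|$ and $|S'+S'|\le K^{O(1)}|S'|$. The polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao ([7], [8, Theorem 1.1]) covers $S'$ by $K^{O_p(1)}$ cosets of a subspace of size at most $|S'|$.

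Section 2 proves Theorem 2. Sections 3 and 4 prove Theorem 3 and are independent of Section 2.

## 2. The construction

In this section $V=\mathbb F_q^r$, dimensions are over $\mathbb F_q$, and points are $1$-spaces. Let $\chi_S$ be the indicator of the set of points of a subspace $S$. For an integer-valued function $x$ on points and a hyperplane $H$, put
$$|x|=\sum_Px(P),\qquad w_H(x)=\sum_{P\not\le H}x(P).$$
If $\dim S=u$, then $|\chi_S|=[u]$, and $w_H(\chi_S)$ is $0$ or $q^{u-1}$ according as $S\le H$ or not.

Write $x\succeq y$ if $x-y$ is a (possibly empty) sum of indicators of $h$-spaces. This relation is transitive and compatible with addition. If $y=\sum_{i=1}^n\chi_{L_i}$ with $h$-spaces $L_i$, then restricting linear forms $\varphi\in V^*$ to $L_1,\dots,L_n$ gives an additive code of length $n=|y|/b$. The word of a form $\varphi\ne0$ has weight $w_{\ker\varphi}(y)/q^{h-1}$.

Call $x$ *realizable* if there is $y\succeq0$ with $|y|<|x|+b$ and $w_H(y)\ge w_H(x)$ for all $H$. If $x\succeq x'$ and $x'$ is realizable, then so is $x$.

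Put $\sigma=\lceil d/q^{r-h}\rceil$ and write
$$d=\sigma q^{r-h}-\sum_{j\in J}q^{u_j-h},\qquad h\le u_j\le r-1,$$
where each value occurs at most $q-1$ times among the $u_j$. Evaluating the ceilings in (1) gives $g_q(r,q^{h-1}d)=\sigma[r]-\sum_j[u_j]$. For any subspaces $S_j$ of dimension $u_j$, the function
$$x=\sigma\chi_V-\sum_{j\in J}\chi_{S_j} \tag{2}$$
therefore has $|x|=g_q(r,q^{h-1}d)$ and $w_H(x)\ge q^{h-1}d$ for all $H$. So it suffices to choose the $S_j$ such that (2) is realizable.

The first lemma is a variant of the lifting constructions in [11, 12].

**Lemma 4.** Let $U\le R$ be subspaces, with $U=0$ or $\dim U\ge h$.

(a) If $\dim R/U\ge h$, $N\cap R=0$ and $h\mid\dim N$, then $\chi_{N\oplus R}-\chi_{N\oplus U}\succeq\chi_R-\chi_U$.

(b) If $h\mid\dim R/U$, then $\chi_R\succeq\chi_U$.

(c) If $\dim R/U\ge h$, then $b\chi_R\succeq b\chi_U$.

*Proof.* A space of dimension divisible by $h$ has a spread, that is, a partition of its points into $h$-spaces.

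(a) Write $R=U\oplus T$, and let $L$ belong to a spread of $N$. Identify $T$ with a field and embed $L$ linearly in it. Multiplication by $t\in T$ gives linear maps $\phi_t:L\to T$ such that $\phi_0=0$ and $t\mapsto\phi_t(l)$ is bijective for each $l\ne0$. Take similar maps $\psi_u:L\to U$ for $u\in U$, using the zero map if $U=0$. The $h$-spaces
$$\{l+\psi_u(l)+\phi_t(l):l\in L\},\qquad u\in U,\ t\in T\setminus\{0\},$$
partition the points of $(L\setminus\{0\})+(R\setminus U)$. As $L$ runs through the spread, we obtain a partition of the set with indicator $\chi_{N\oplus R}-\chi_{N\oplus U}-\chi_R+\chi_U$.

(b) If $U=0$, take a spread. Otherwise write $R=N\oplus U$. Part (a) for the pair $0\le U$ gives $\chi_R\succeq\chi_N+\chi_U\succeq\chi_U$.

(c) Identify $R/U$ with a field $K$ and fix an $h$-space $L\le K$. The spaces $tL$, for $t\in K^*/\mathbb F_q^*$, cover every point of $K$ exactly $b$ times. Their preimages $R_t$ satisfy $b(\chi_R-\chi_U)=\sum_t(\chi_{R_t}-\chi_U)$. Now apply (b). ∎

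**Lemma 5.** Let $r\ge4h$, let $B_0<\dots<B_r=V$ be a full flag, and put $\beta_u=\chi_{B_u}$. Let $J'\subseteq J$ and $\sigma'\ge|J'|+C_0$, and let $z$ be a nonnegative integer combination of $\beta_h,\dots,\beta_r$. Then $x=\sigma'\beta_r-\sum_{j\in J'}\beta_{u_j}+z$ is realizable.

*Proof. Step 1: cancelling the negative terms.* Sort the $j\in J'$ with $u_j\le r-h$ by $u_j\bmod h$. Cut each class into batches of size $b$, the last one possibly smaller. For a batch $I$ with largest value $u$, Lemma 4(c) and (b) give
$$b\beta_r\succeq b\beta_u\succeq\sum_{j\in I}\beta_{u_j}+(b-|I|)\beta_u.$$

At most $(h-1)(q-1)$ indices have $u=u_j>r-h$. For such an index, there are $m=[u-r+h+1]\le b$ spaces $K$ of dimension $r-h$ between $B_{r-h-1}$ and $B_u$. By Lemma 4(b),
$$m\beta_r\succeq\sum_K\chi_K=\beta_u+(m-1)\beta_{r-h-1}.$$

Altogether we have used at most $|J'|+(b-1)(h+(h-1)(q-1))$ copies of $\beta_r$. Hence
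$$x\succeq z'+(h-2)(b-1)(q+1)b\,\beta_r,$$
where $z'$ is a nonnegative integer combination of $\beta_h,\dots,\beta_r$. By Lemma 4(b), we may assume that $z'$ involves only $\beta_h,\dots,\beta_{2h-1}$. If $h=1$ we are done, so let $h\ge2$.

*Step 2: eliminating $\beta_{2h-1},\dots,\beta_{h+2}$.* We claim that, for $h+1\le u\le2h-2$,
$$(q+1)b\beta_r+\beta_{u+1}\succeq(q+1)\beta_u+(b-q)\beta_{u-1}. \tag{3}$$
Indeed, $b\beta_r\succeq b\beta_{u-1}$. Also $\beta_{u+1}+q\beta_{u-1}=\sum_U\chi_U$, where $U$ runs over the $q+1$ spaces strictly between $B_{u-1}$ and $B_{u+1}$. One of them is $B_u$. For each of the other $q$, Lemma 4 gives
$$b\beta_r+\chi_U\succeq b\beta_{u+h}+\chi_U\succeq\beta_u+b\chi_U\succeq\beta_u.$$
This proves (3).

For $u=2h-2,\dots,h+1$ in turn, use $b\beta_{u+1}\succeq0$ to reduce the coefficient of $\beta_{u+1}$ to at most $b-1$, and remove the remaining copies by (3). The copies of $\beta_r$ left after Step 1 suffice for this. Since $\beta_h\succeq0$ and $b\beta_{h+1}\succeq0$, we arrive at $x\succeq a\beta_{h+1}$ with $0\le a<b$.

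*Step 3: rounding.* If $a=0$ we are done. Otherwise let $y$ be the sum of the indicators of $qa+1$ distinct $h$-subspaces of $B_{h+1}$. These exist because $[h+1]=qb+1$. Then $|y|=qab+b<|a\beta_{h+1}|+b$. A hyperplane $H$ not containing $B_{h+1}$ contains at most one of these subspaces, so $w_H(y)\ge aq^h=w_H(a\beta_{h+1})$. For the other hyperplanes both weights are zero. ∎

Lemma 5 spends one copy of $V$ for each subspace removed. To do better, we place most $S_j$ inside $\mathbb F_{q^h}$-subspaces with small overlaps, chosen by means of irreducible polynomials as in [2]. Lemma 4(a) confines each resulting error to a space of bounded dimension. All these errors together then cost only boundedly many copies of $V$.

**Proof of Theorem 2.** Since $|J|\le(q-1)(r-h)$, the second bound follows from Lemma 5. Now assume $\sigma\ge\sqrt{2(q-1)r}+C_1$.

Put $Q=q^h$ and $m=\lfloor r/h\rfloor-1$. Write $V=V_0\oplus A$, where $V_0=\mathbb F_Q[t]_{<m}$ is the space of polynomials of degree less than $m$, and $h\le\dim A<2h$. Put $e_j=m-2-\lfloor u_j/h\rfloor$.

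*Grouping.* If $e_j\le0$ then $u_j>r-4h$, which happens for at most $(4h-1)(q-1)$ indices. Split the other indices into $3h(q-1)$ classes such that, within each class, the $u_j$ are distinct and congruent modulo $3h$. Cut each class into groups of exactly $b$ indices, leaving at most $b-1$ over. Let $J_1$ be the union of the groups and $J'=J\setminus J_1$. Then
$$|J'|\le(q-1)(3hb+h-1).$$

*Choice of subspaces.* Each value occurs at most $h(q-1)\le Q-1$ times among the $e_j$. There are at least $Q-1$ monic irreducible polynomials over $\mathbb F_Q$ of every positive degree: they are equinumerous with the aperiodic necklaces, which include $0\cdots0a$ for $a\ne0$. Choose distinct monic irreducibles $P_j$ of degree $e_j$ for $j\in J_1$.

Let $E_j$ be the space of multiples of $P_j$ in $V_0$. Its $\mathbb F_Q$-dimension is $\lfloor u_j/h\rfloor+2\ge3$. Put $R_j=P_j\cdot\mathbb F_Q[t]_{<3}$ and write $E_j=N_j\oplus R_j$. Choose $U_j\le R_j$ of dimension $h+(u_j\bmod h)$, and set $S_j=N_j\oplus U_j$. Then $\dim S_j=u_j$, and Lemma 4 gives
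$$\chi_{E_j}-\chi_{S_j}\succeq\chi_{R_j}-\chi_{U_j}\succeq-\chi_{U_j}. \tag{4}$$

*Absorbing the errors.* In a group $I$, the degrees $e_j$ differ pairwise by at least $3$. So the sum $T_I=\sum_{j\in I}R_j$ is direct, of dimension $3hb$. Each of its nonzero elements has degree $e_j$, $e_j+1$ or $e_j+2$ for some $j\in I$.

The spaces $U_j$ with $j\in I$ have a common dimension $u<2h$. Choose $W$ with $\sum_{j\in I}U_j\le W\le T_I$ and $\dim W=3h(b-1)+u$. Lemma 4 gives $b\chi_{T_I}\succeq b\chi_W\succeq\sum_{j\in I}\chi_{U_j}$. Together with (4), this yields
$$y:=\sum_{j\in J_1}\chi_{E_j}+b\sum_I\chi_{T_I}\ \succeq\ \sum_{j\in J_1}\chi_{S_j}.$$

*Multiplicities.* By considering degrees, a nonzero polynomial lies in at most $3h(q-1)$ of the spaces $T_I$. If it lies in $a$ of the spaces $E_j$, then it is divisible by the product of the corresponding $P_j$. Hence
$$\frac rh>\sum_{i=1}^a\frac{i}{h(q-1)}\ge\frac{a^2}{2h(q-1)}.$$
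So all values of $y$ are at most $\sigma_1:=\lfloor\sqrt{2(q-1)r}\rfloor+3hb(q-1)$.

The function $\sigma_1\chi_{V_0}-y$ is thus nonnegative, supported on $V_0$, and constant on each one-dimensional $\mathbb F_Q$-subspace of $V_0$. Therefore $\sigma_1\chi_{V_0}\succeq y$. Also $\chi_V\succeq\chi_{V_0}+\chi_A$ by Lemma 4(a).

Take a full flag through $A$ and put $S_j=B_{u_j}$ for $j\in J'$. The function (2) then satisfies
$$x\succeq(\sigma-\sigma_1)\beta_r-\sum_{j\in J'}\beta_{u_j}+\sigma_1\chi_A.$$
Since $\sigma-\sigma_1\ge|J'|+C_0$, Lemma 5 shows that $x$ is realizable. ∎

## 3. Almost integer-valued positive definite functions

A code close to the Griesmer bound gives an integer-valued function whose Fourier transform is nonnegative and has small total mass. This section establishes the structure we need for such functions. The strategy of splitting off almost integer-valued pieces comes from Green and Sanders [9].

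Fix a prime $p$. Let $V$ be a finite $\mathbb F_p$-space with dual $\Gamma$. Unless stated otherwise, subspaces and dimensions are now over $\mathbb F_p$. Put
$$\omega_x(v)=\exp(2\pi i\,x(v)/p),\qquad \hat g(x)=\mathbb E\,g\,\overline{\omega_x}\qquad(x\in\Gamma).$$
Norms on $V$ use the uniform probability measure, and norms on $\Gamma$ use counting measure. For a function $\mu$ on $\Gamma$, write $\mu(A)=\sum_{x\in A}\mu(x)$. Implied constants, and the meaning of "large", may depend on $p$ and on parameters declared fixed, but never on $V$.

### 3.1. A moment estimate

Call a tuple of vectors *connected* if its entries are nonzero and, for every partition of its indices into two nonempty parts, the two spans intersect nontrivially. The choice of $Z$ in the next lemma resembles a matroid construction in [6].

**Lemma 6.** Let $\xi_1,\xi_2,\dots$ be independent, identically distributed elements of $\Gamma$, and let $N\ge1$ be an integer. There is a subspace $Z$ with $\dim Z\le2N$ such that the images $\bar\xi_i\in\Gamma/Z$ satisfy
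$$\Pr(\bar\xi_1=w)=O(1/N)\quad(w\ne0),\qquad \Pr\bigl((\bar\xi_1,\dots,\bar\xi_k)\text{ is connected}\bigr)=O_k(N^{1-k}).$$

*Proof.* Let $\Xi=\langle\xi_1,\dots,\xi_N\rangle$. Choose $Z$ minimizing $\mathbb E\dim(Z+\Xi)-\frac12\dim Z$. Comparison with the zero space gives $\dim Z\le2N$. Comparison with the spaces obtained by adjoining one vector to $Z$ gives
$$\Pr\bigl(w\in\langle\bar\xi_1,\dots,\bar\xi_N\rangle\bigr)\le\tfrac12\qquad\text{for all }0\ne w\in\Gamma/Z. \tag{5}$$

Say that a nonempty tuple *represents* $w$ if it is linearly independent and $w$ is a linear combination of its entries with all coefficients nonzero. This forces $w\neq0$. Let $\pi_j$ be the maximum over $w$ of the probability that $(\bar\xi_1,\dots,\bar\xi_j)$ represents $w$. We show by induction on $j$ that $\pi_j=O_j(N^{-j})$. We may assume $N\ge j$.

Fix $w\ne0$. Let $T$ count the $j$-sets $I\subseteq\{1,\dots,N\}$ for which $(\bar\xi_i)_{i\in I}$ represents $w$. Condition on values of $(\bar\xi_i)_{i\in I}$ that represent $w$, and consider the expected contribution to $T$ of the sets $I'$.

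- The set $I'=I$ contributes $1$.
- The sets disjoint from $I$ contribute at most $\mathbb ET$.
- For $1\le i<j$ there are at most $2^jN^i$ sets with $|I'\setminus I|=i$. For such a set to count, the tuple indexed by $I'\setminus I$ must represent one of at most $p^j$ vectors determined by the conditioning. These sets contribute at most $2^jp^jN^i\pi_i=O_j(1)$.

Thus $\mathbb ET^2\le\mathbb ET(\mathbb ET+O_j(1))$. By (5) and Cauchy–Schwarz, $2(\mathbb ET)^2\le\mathbb ET^2$. So $\mathbb ET=O_j(1)$. Hence $\binom Nj\pi_j=O_j(1)$, which completes the induction.

A connected $k$-tuple admits an ordered partition $I_0=\{1\},I_1,\dots,I_m$ of its indices in which each block after $I_0$ represents a vector in the span of the earlier blocks. To find the next block, take a nonzero vector lying both in the span of the used entries and in the span of the unused ones, and express it by a minimal set of unused entries. There are $O_k(1)$ ordered partitions. Each has this property with probability at most $\prod_{t\ge1}p^k\pi_{|I_t|}=O_k(N^{1-k})$. ∎

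**Lemma 7.** Fix $\delta>0$ and let $M$ be large. Let $g:V\to\mathbb R$ and $\mu=|\hat g|$. Suppose that

- $\mu(\Gamma)\le M$;
- $\delta M\mu(Y)\le\dim Y$ for every subspace $Y\le\Gamma$;
- all values of $g$ lie within $1/M$ of one translate of $\mathbb Z$.

Then $\|g\|_k=O_k(M^{-1/8})$ for every even $k\ge2$.

*Proof.* Apply Lemma 6 with $N=\lceil M^{7/4}\rceil$ and $\Pr(\xi_1=x)=\mu(x)/M$ for $x\ne0$, the remaining probability being placed at $0$. Write $g=g_1+g_2$, where $g_1=\sum_{x\in Z}\hat g(x)\omega_x$.

By (E), $\delta Mg_1$ is a convex combination of sums $\sum_{x\in I}\theta_x\omega_x$ with $|\theta_x|=1$ and $I\subseteq Z$ linearly independent. Each such sum has at most $2N$ terms, and these are independent random variables of mean zero and modulus one. Hence $\|g_1\|_k=O_k(\sqrt N/M)=O_k(M^{-1/8})$.

It remains to bound $g_2$ on each coset $v_0+Z^\perp$. For $v$ uniform in $Z^\perp$, put
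$$R=g_2(v_0+v)=\sum_{0\ne z\in\Gamma/Z}a(z)\omega_z(v),\qquad |a(z)|\le\mu(z)=M\Pr(\bar\xi_1=z).$$
Here $\mu(z)$ is the mass of the coset $z$. The variable $R$ is real and has mean zero. It lies within $1/M$ of a translate of $\mathbb Z$, because $g_1$ is constant on $v_0+Z^\perp$. Let $\kappa_j$ denote its cumulants.

*The variance is bounded.* Suppose that exactly $t$ nonzero cosets $z$ have $\mu(z)>2/(\delta M)$, and let $m$ be their total mass. They lie in a subspace of dimension at most $2N+t$. So $\delta Mm\le2N+t\le2N+\delta Mm/2$, and $m=O(N/M)$. Every nonzero coset has mass $O(M/N)$ by Lemma 6. Therefore
$$\kappa_2\le\sum_{z\ne0}\mu(z)^2\le2/\delta+m\cdot O(M/N)=O(1).$$

*The higher cumulants are small.* The joint cumulant of $\omega_{z_1},\dots,\omega_{z_j}$ is $O_j(1)$. For nonzero $z_i$ it vanishes unless the tuple is connected, since otherwise the variables split into two independent families. Multilinearity and Lemma 6 give
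$$\kappa_j=O_j(M^jN^{1-j})=O_j(M^{-j/6})\qquad(j\ge3). \tag{6}$$

*The variance is small.* We first claim that $\kappa_2\le1/24$ for large $M$. Otherwise there is a sequence of examples with $M\to\infty$ in which $\kappa_2$ tends to a positive finite limit. By (6) and the method of moments, $R$ converges in law to a nondegenerate Gaussian. This contradicts $|\mathbb E\exp(2\pi iR)|\to1$.

Let $R'$ be an independent copy of $R$. The difference $R-R'$ lies within $2/M$ of $\mathbb Z$, so $(R-R')^2\le2(R-R')^4+4M^{-2}$. Taking expectations gives
$$2\kappa_2\le4\kappa_4+24\kappa_2^2+4M^{-2}.$$
Since $24\kappa_2^2\le\kappa_2$, we get $\kappa_2=O(M^{-2/3})$.

Thus $\kappa_j=O_j(M^{-j/6})$ for all $j\ge1$. The moment–cumulant formula gives $\mathbb ER^k=O_k(M^{-k/6})$, uniformly in the coset. So $\|g_2\|_k=O_k(M^{-1/6})$. ∎

### 3.2. Closed subspaces

A *weight* is an $\mathbb F_p^*$-invariant function $\nu:\Gamma\to[0,\infty)$. Its transform $\check\nu=\sum_x\nu(x)\omega_x$ is real and $\mathbb F_p^*$-invariant. For a subspace $Y\le\Gamma$, put $\nu_Y=\nu1_Y$, and write $\check\nu_Y$ for the transform of $\nu_Y$. The average of $\check\nu$ over $v+Y^\perp$ is $\check\nu_Y(v)$. In particular, the average of $\check\nu$ over any subspace of $V$ is at least $\nu(0)$.

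We use the following terms.

- The *error* of $\nu$ is $\operatorname{err}(\nu)=\max_v\operatorname{dist}(\check\nu(v),\mathbb Z)$. If it is less than $1/2$, then $F_\nu(v)$ denotes the integer nearest to $\check\nu(v)$.
- The weight $\nu$ is *$(M,\delta)$-admissible* if $\nu(\Gamma)\le M$ and $\operatorname{err}(\nu)\le p^{-\delta M}$.
- A subspace $Y$ is *$\ell$-closed* if $\ell\,\nu(Y'\setminus Y)\le\dim Y'-\dim Y$ for all subspaces $Y'\ge Y$.
- $\rho(Y)$ is the least number such that, on each coset of $Y^\perp$, the function $F_\nu$ is constant outside a set of relative density at most $\rho(Y)$.

**Lemma 8.** Fix $0<\delta\le1/2$ and let $M$ be large. Let $\nu$ be $(M,\delta)$-admissible, let $Y$ be $\delta M$-closed, and put $\rho=\rho(Y)$.

(a) For every $B$ we have $\rho=O_B(M^{-B})$. Moreover,
$$\operatorname{err}(\nu_Y)\le\operatorname{err}(\nu)+3M\rho,\qquad|\mathbb EF_\nu-\mathbb EF_{\nu_Y}|\le3M\rho.$$

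(b) If $\rho\ge p^{-2M}$, there is a subspace $Y'\ge Y$ such that $m:=\nu(Y'\setminus Y)\ge1-\delta$ and
$$\log_p(1/\rho)\ge\dim Y'-\dim Y-2\delta Mm.$$

*Proof.* (a) Fix $v_0$ and put $g(v)=\check\nu(v_0+v)-\check\nu_Y(v_0)$ for $v\in Y^\perp$. This function has mean zero, and its Fourier coefficient at a nonzero coset $z\in\Gamma/Y$ has modulus at most $\nu(z)$. Since $Y$ is $\delta M$-closed, Lemma 7 applies to $g$.

By Markov's inequality, $|g|\le1/4$ outside a set of density $O_k(M^{-k/8})$, for every even $k$. Where $|g|\le1/4$, the integer $F_\nu$ is at distance less than $1/2$ from $\check\nu_Y(v_0)$, so it is constant there. This proves the first assertion. It also shows that the dominant value of $F_\nu$ on the coset is $F_{\nu_Y}(v_0)$.

Any two values of $F_\nu$ differ by at most $3M$. So the average of $F_\nu$ over the coset is within $3M\rho$ of the dominant value. Both inequalities follow.

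(b) Choose a coset of $Y^\perp$ on which the exceptional set $S$ has density exactly $\rho$. Let $a$ be the dominant value there. Identify this coset with $Y^\perp$ by a translation, and take Fourier transforms on that group.

Fix an even $k\ge1/\delta$. Put $\phi=(\check\nu-a)^k$ on the coset and $\Lambda=(3M)^k$. Then $\|\hat\phi\|_1\le\Lambda$. On $S$ we have $2^{-k}\le\phi\le\Lambda$, and off $S$ we have $0\le\phi\le p^{-M}\le\sqrt\rho$. Hence $\|\hat\phi\|_2^2\le2\Lambda^2\rho$. Parseval's identity and Hölder's inequality give
$$2^{-k}\rho\le\mathbb E\,1_S\phi\le\|\widehat{1_S}\|_4\,\|\hat\phi\|_{4/3}\le\|\widehat{1_S}\|_4\,\|\hat\phi\|_1^{1/2}\|\hat\phi\|_2^{1/2}.$$
So $\|\widehat{1_S}\|_4^4\ge M^{-O(1)}\rho^3$. Equivalently, $S$ has at least $M^{-O(1)}|S|^3$ solutions of $s_1+s_2=s_3+s_4$.

By (F), there are a constant $B=B(p,\delta)$ and a subspace $H\le Y^\perp$ such that $|H|\ge M^{-B}|S|$ and $S$ has density at least $M^{-B}$ in some coset of $H$. Put $Y_1=H^\perp\ge Y$. Choose $Y'\ge Y_1$ maximizing $\delta M\nu(Y')-\dim Y'$, and let $m=\nu(Y'\setminus Y)$. Then $Y'$ is $\delta M$-closed, and comparison with $Y_1$ gives $\dim Y'-\dim Y_1\le\delta Mm$. Thus
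$$\dim Y'-\dim Y\le\log_p(1/\rho)+B\log_pM+\delta Mm. \tag{7}$$

Since $Y'^\perp\le H$, the set $S$ has density at least $M^{-B}$ in some coset $v+Y'^\perp$. By (a), $\rho(Y')<M^{-B}$ for large $M$. So the dominant value on this smaller coset is not $a$. In other words, $F_{\nu_{Y'}}(v)\ne F_{\nu_Y}(v)$. Using (a) again,
$$m\ge|\check\nu_{Y'}(v)-\check\nu_Y(v)|\ge1-\operatorname{err}(\nu_{Y'})-\operatorname{err}(\nu_Y)\ge1-\delta.$$
Finally, $B\log_pM\le\delta Mm$ for large $M$, so (7) gives the assertion. ∎

### 3.3. The sign of the mean

The next lemma is a form of the Griesmer argument that tolerates small errors. We use it over both $\mathbb F_p$ and $\mathbb F_q$.

**Lemma 9.** Let $G$ be an integer-valued, $\mathbb F_q^*$-invariant function on a finite $\mathbb F_q$-space $V$, with $\mathbb EG<0$. Suppose that its average over every $\mathbb F_q$-subspace is at least $-\eta$, where $0<\eta<1$. Then
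$$G(0)\ge(q-1)\bigl(\log_q(1/\eta)-1\bigr).$$

*Proof.* In this proof, subspaces and dimensions are over $\mathbb F_q$. Put $\Sigma(U)=\sum_{v\in U}G(v)$. The hypothesis for $U=0$ gives $G(0)\ge0$.

Suppose $\Sigma(U)\ge0$. The sets $U'\setminus U$, for $U'>U$ of dimension $\dim U+1$, partition $V\setminus U$. So $G$ has negative sum on one of them. That sum is a multiple of $q-1$, and hence $\Sigma(U')\le\Sigma(U)-(q-1)$.

Starting from $U_0=0$, repeat this step until first reaching a space $U_m$, of dimension $m$, with $\Sigma(U_m)<0$. Then $0\le\Sigma(U_{m-1})\le G(0)-(m-1)(q-1)$. Also $-\eta\le q^{-m}\Sigma(U_m)\le-q^{-m}$, so $m\ge\log_q(1/\eta)$. ∎

The point of the following lemma is that its bound is much smaller than the permitted error $p^{-\lambda M}$.

**Lemma 10.** Fix $0<\lambda\le1$ and let $M$ be large. Let $\nu$ be $(M,\lambda)$-admissible, with $\lambda M\nu(Y)\le\dim Y$ for all subspaces $Y$. Then $\mathbb EF_\nu>-p^{-M}$.

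*Proof.* Put $\ell=\lambda M$, $\delta=\lambda/16$, $L=\sqrt M$ and $\alpha=3Mp^{-\ell/8}$. At stage $i=0,1,\dots$ we have a weight $\tau\le\nu$ with
$$\tau(\Gamma)\le M-i(L-1),\qquad\operatorname{err}(\tau)\le(2^{i+1}-1)\alpha,\qquad\mathbb EF_\tau\le\mathbb EF_\nu. \tag{8}$$
At stage $0$ take $\tau=\nu$. The first inequality forces $i\le2\sqrt M$, so $2^{i+2}\alpha\le p^{-\delta M}$ for large $M$. In particular, $\tau$ is $(M,\delta)$-admissible.

Choose a subspace $Y$ maximizing
$$\Phi(Y)=\tfrac\ell2\,\tau(Y)+4M\min\{\tau(Y),L\}-\dim Y.$$
Since $\dim Y\ge\ell\tau(Y)$, we have $0\le\Phi(Y)\le4ML-\ell\tau(Y)/2$. So $\tau(Y)\le8L/\lambda$.

For $Y'\ge Y$ and $m=\tau(Y'\setminus Y)$, maximality gives $\dim Y'-\dim Y\ge\ell m/2$. Thus $Y$ is $\delta M$-closed for $\tau$. If $\tau(Y)\le L-1$, maximality gives the stronger bound $\dim Y'-\dim Y\ge\ell m/2+4M\min\{m,1\}$. Apply Lemma 8(b) to $\tau$, noting that $2\delta M=\ell/8$ and $1-\delta\ge1/2$. We obtain
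$$\rho(Y)\le p^{-\ell/8}\ \text{ in all cases},\qquad\rho(Y)\le p^{-2M}\ \text{ if }\tau(Y)\le L-1.$$

By Lemma 8(a), $\operatorname{err}(\tau_Y)\le2^{i+1}\alpha\le p^{-\delta M}$. So $G=F_{\tau_Y}$ has average at least $-p^{-\delta M}$ over every subspace. Also $G(0)\le8L/\lambda+1<\delta M-1$. Lemma 9 over $\mathbb F_p$ therefore shows that $\mathbb EG\ge0$.

If $\tau(Y)\le L-1$, Lemma 8(a) finishes the proof:
$$\mathbb EF_\nu\ge\mathbb EF_\tau\ge\mathbb EG-3Mp^{-2M}>-p^{-M}.$$
Otherwise replace $\tau$ by $\tau-\tau_Y$. The new weight has error at most $(2^{i+2}-1)\alpha$, and its nearest-integer function is $F_\tau-G$. So (8) holds at stage $i+1$. The process must stop, because masses are nonnegative. ∎

## 4. The lower bound

Let $q=p^e$, and regard $V=\mathbb F_q^r$ as an $\mathbb F_p$-space with dual $\Gamma$. Let $f:V\to\mathbb Z$ be $\mathbb F_q^*$-invariant with $\mu:=\hat f\ge0$. Then $\mu$ is a weight, $\mu(\Gamma)=f(0)$ and $\operatorname{err}(\mu)=0$. For $c,\theta>0$ put
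$$\Psi(\theta)=\max_Y\bigl(\theta c\,\mu(Y)-\log_q|Y|\bigr),$$
where $Y$ runs over the $\mathbb F_p$-subspaces of $\Gamma$.

We have $\mu(Y+Y')+\mu(Y\cap Y')\ge\mu(Y)+\mu(Y')$ and $|Y+Y'|\,|Y\cap Y'|=|Y|\,|Y'|$. So the sum of two maximizers is a maximizer. Let $X_\theta$ be the largest maximizer. Being unique, it is invariant under the action of $\mathbb F_q^*$ on $\Gamma$. By maximality it is $e\theta c$-closed.

**Proposition 11.** Fix $q$, $K\ge1$ and $0<\varepsilon<\theta\le1$, and let $c$ be large. If $\mathbb Ef=1-q^{-c}$ and $f(0)\le Kc$, then
$$\mu(X_\theta)\ge(q-1)(\theta-\varepsilon)c.$$

*Proof.* Put $X=X_\theta$, $\ell=e\theta c$ and $M=(K+e)c$. Fix $0<\delta\le1/2$, independent of $c$, so small that
$$(\ell-2\delta M)(1-\delta)\ge e(\theta-\varepsilon/4)c.$$
Since $X$ is $\ell$-closed, Lemma 8(b) for $\mu$ gives $\rho(X)\le q^{-(\theta-\varepsilon/4)c}$. This bound also holds in the remaining case $\rho(X)<p^{-2M}$. By Lemma 8(a),
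$$\operatorname{err}(\mu_X)\le\alpha:=q^{-(\theta-\varepsilon/2)c}\le p^{-\ell/2}.$$
Let $G=F_{\mu_X}$. This function is $\mathbb F_q^*$-invariant.

The weight $\nu=\mu-\mu_X$ has $\operatorname{err}(\nu)\le\alpha$ and $F_\nu=f-G$. For every subspace $Y$,
$$\ell\,\nu(Y)\le\ell\,\mu\bigl((X+Y)\setminus X\bigr)\le\dim Y.$$
Lemma 10, with the fixed value $\lambda=\ell/(2M)$, gives $\mathbb E(f-G)>-p^{-M}\ge-q^{-c}$. Hence $\mathbb E(G-1)<0$.

The average of $\check\mu_X$ over any subspace is at least $\mu(0)=1-q^{-c}$. So the average of $G-1$ over any subspace is at least $-q^{-c}-\alpha\ge-2\alpha$. Lemma 9 over $\mathbb F_q$, applied to $G-1$, gives
$$\mu(X)\ge G(0)-1\ge(q-1)\Bigl(\log_q\frac1{2\alpha}-1\Bigr)\ge(q-1)(\theta-\varepsilon)c$$
for large $c$. ∎

**Proof of Theorem 3.** Take an additive code of length $n=n_{q,h}(r,d)$ and concatenate it with the simplex code. The result is a linear code over $\mathbb F_q$ of length $bn$, dimension $r$ and minimum distance at least
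$$d'=q^{h-1}d=(\sigma-1)q^{r-1}+q^{r-1-c}.$$
Replace any zero columns of its generator matrix by nonzero ones. We have $g_q(r,d')=(\sigma-1)[r]+[r-c]+c$. Put $\Delta=bn-g_q(r,d')\ge0$. Since $n-g_{q,h}(r,d)>\Delta/b-1$, it suffices to prove
$$\Delta\ge\Bigl(\frac1{(q-1)\gamma}-\frac\gamma2-o(1)\Bigr)\sqrt r. \tag{9}$$
We may assume $\Delta\le\sqrt r/\gamma$, as otherwise (9) already holds.

*From the code to a function.* We use a form of the projective dual transform [4]. For $0\ne v\in V$, let $\mathcal M(v)$ be the number of columns proportional to $v$. Define
$$f(v)=\sigma-\mathcal M(v)\quad(v\ne0),\qquad f(0)=\sigma+(q-1)bn-qd'=(q-1)(c+\Delta).$$
This function is integer-valued and $\mathbb F_q^*$-invariant. It satisfies $f(0)=O(c)$, and $f(v)\le\sigma$ for $v\ne0$.

Every nonzero $x\in\Gamma$ equals $\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}\circ\varphi$ for a nonzero $\mathbb F_q$-linear form $\varphi$. Let $w\ge d'$ be the weight of the corresponding codeword. The sum $\sum_{t\in\mathbb F_q^*}\omega_x(tv)$ equals $q-1$ if $\varphi(v)=0$, and $-1$ otherwise. Therefore
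$$q^r\hat f(x)=f(0)-\sigma-\bigl((q-1)bn-qw\bigr)=q(w-d')\ge0.$$
Also $q^r\hat f(0)=\sigma q^r-qd'$, so $\mathbb Ef=1-q^{-c}$. Thus Proposition 11 applies to $f$.

*A lower bound for $\Psi(1)$.* Clearly $\Psi\ge0$. Using $X_\theta$ in the maximum defining $\Psi(\theta')$ gives
$$\Psi(\theta')\ge\Psi(\theta)+(\theta'-\theta)c\,\mu(X_\theta).$$
Fix an integer $t$ and sum this inequality over $\theta=1/t,\dots,(t-1)/t$, with $\theta'=\theta+1/t$. Proposition 11 gives $\Psi(1)\ge\bigl(\frac{t-1}{2t}-o(1)\bigr)(q-1)c^2$. Since $t$ is arbitrary,
$$\Psi(1)\ge\tfrac12(q-1)c^2-o(r). \tag{10}$$

*An upper bound for $\Psi(1)$.* Let $X=X_1$. By Proposition 11 and the hypothesis $s<(q-1)\gamma$, we have $\mu(X)\ge(q-1-o(1))c>\sigma+1$ for large $r$. On the other hand, $\mu(X)$ is the average of $f$ over $X^\perp$, which is at most $\sigma+f(0)/|X^\perp|$. So $|X^\perp|\le f(0)$, and hence $\log_q|X|\ge r-O(\log r)$. Since $\mu(X)\le f(0)$,
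$$\Psi(1)=c\,\mu(X)-\log_q|X|\le(q-1)c(c+\Delta)-r+O(\log r). \tag{11}$$

Combining (10) and (11) gives $(q-1)c\Delta\ge r-\frac12(q-1)c^2-o(r)$. As $c=\lceil\gamma\sqrt r\rceil$, this is (9). This proves Theorem 3, and with it Theorem 1. ∎
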